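\documentclass[11pt]{amsart}

\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\rot}{rot}
\newcommand{\maxdeg}{\operatorname{max-deg}}
\newcommand{\maxtb}{\overline{\tb}}
\newcommand{\maxsl}{\overline{\slk}}
\newcommand{\ti}{\tilde{\imath}}

\begin{document}

\title{Bennequin type inequalities by sweeping a front}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ng showed that any link invariant obeying certain skein inequalities
bounds the Thurston--Bennequin number or the self-linking number. We
give a short, self-contained proof of both of his criteria. A vertical
line is swept across a front, and the part of the diagram behind the
line is kept in the form of a stack of embedded curves.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

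Since Bennequin \cite{Ben} discovered that the Thurston--Bennequin and
self-linking numbers are bounded above in each link type, many link
invariants have been found to supply such bounds. Ng \cite{Ng} traced
four of these bounds, coming from the HOMFLY-PT and Kauffman polynomials
and from HOMFLY-PT and Khovanov homology, to two general criteria. The
purpose of this note is to give a simpler proof of those criteria, under
exactly his hypotheses.

A generic Legendrian link in standard contact $\mathbb{R}^3$ is
described by its \emph{front} $F$. This is a family of closed plane
curves without vertical tangents, whose \emph{singularities} are left
cusps, right cusps, and crossings. We regard $F$ as a link diagram by
rounding the cusps and letting the strand of smaller slope pass over at
each crossing. If $F$ is oriented, then
\[
\tb(F)=w(F)-c(F), \qquad \slk(F)=w(F)-c_\downarrow(F),
\]
where $w$ is the writhe, $c$ is the number of right cusps, and
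$c_\downarrow$ is the number of cusps, left or right, that are traversed
downward. Write $\maxtb(L)$ and $\maxsl(L)$ for the suprema of these
numbers over all fronts of an oriented link $L$.

\begin{theorem}[Ng]\label{thm:sl}
Let $i$ be an integer-valued invariant of oriented links. Assume that
\begin{enumerate}
\item\label{sl:unlink}
$i\le n$ on the $n$-component unlink;
\item\label{sl:skein}
every skein triple $L_+,L_-,L_0$ satisfies
\begin{align*}
i(L_+)+1&\le\max\bigl(i(L_-)-1,\ i(L_0)\bigr),\\
i(L_-)-1&\le\max\bigl(i(L_+)+1,\ i(L_0)\bigr).
\end{align*}
\end{enumerate}
Then $\maxsl(L)\le -i(L)$ for every oriented link $L$.
\end{theorem}

\begin{corollary}[\cite{FW,FT,Mor}]\label{cor:P}
The HOMFLY-PT polynomial $P$ satisfies
$\maxsl(L)\le-\maxdeg_aP(L)-1$.
\end{corollary}

\begin{theorem}[Ng]\label{thm:tb}
Let $\ti$ be an integer-valued invariant of unoriented link diagrams.
Assume that
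\begin{enumerate}
\item\label{tb:reg}
Reidemeister moves II and III preserve $\ti$;
\item\label{tb:curl}
adding a positive curl raises $\ti$ by $1$;
\item\label{tb:unlink}
$\ti\le n$ on the crossingless diagram of $n$ circles;
\item\label{tb:skein}
if $D^*$ comes from $D$ by changing a crossing, and $D_0,D_\infty$ are
the two smoothings of that crossing, then
\[
\ti(D)\le\max\bigl(\ti(D^*),\ \ti(D_0),\ \ti(D_\infty)\bigr).
\]
\end{enumerate}
Then $\maxtb(L)\le -i(L)$ for every oriented link $L$, where
$i(L)=\ti(D)-w(D)$ for any diagram $D$ of $L$.
\end{theorem}

\begin{corollary}[\cite{Rud,Tab}]\label{cor:K}
The Kauffman polynomial $K$ satisfies
$\maxtb(L)\le-\maxdeg_aK(L)-1$.
\end{corollary}

The idea is to let the induction pass through diagrams that are not
fronts. We move a vertical line across $F$ and replace what lies to its
left by a stack of embedded curves, each at its own height. The skein
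inequality lets us reorder the stack at will. In a suitable order, the
stack absorbs the next cusp or crossing with at most one Reidemeister~I
move.

The relation to earlier work is as follows.

\begin{itemize}
\item
The proof in \cite{Ng} rests on a reduction lemma of Rutherford
\cite{Ru}. That lemma simplifies an arbitrary front by a case analysis
of the configurations following its rightmost left cusp, with a sequence
of skein moves, Legendrian Reidemeister moves, and destabilizations for
each. Haiden \cite{Hai} uses an analysis of the same kind for tangles.
We need neither the lemma nor any Legendrian isotopy, and we inspect
only one singularity of the front at a time.

\item
Cornwell \cite{Cor} extended Theorem~\ref{thm:sl} to lens spaces without
using Rutherford's lemma. He relies instead on the correspondence
between Legendrian links and grid diagrams, and on a reduction procedure
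for grid diagrams from an earlier paper of his.

\item
The polynomial bounds have other proofs, for instance by state models
\cite{Tab} or by Jaeger's formula \cite{Fer}. These two methods use
identities for the polynomials that are not available for a general $i$
or $\ti$.

\item
The closest antecedent of our argument is Morton and Beltrami's bound on
arc index by the Kauffman polynomial \cite{MB}. Stacked tangles, the use
of the skein relation to exchange neighboring levels, and the absorption
of a cap at the cost of one curl are their ideas. What we add is that a
stack also absorbs a crossing of a front, at no cost, so that the method
applies directly to every front; and that a correction by the Whitney
rotation number makes the same induction bound $\slk$. Carrying a
pairing of the strands from left to right is also familiar from normal
rulings; see \cite{Ru}.
\end{itemize}

Section~\ref{ssec:notation} fixes conventions, and
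Section~\ref{sec:proofs} contains the proofs. Section~\ref{sec:tree},
which the proofs do not use, carries out the sweep for a trefoil.

\subsection{Notation}\label{ssec:notation}

Links are nonempty, and diagrams are taken up to planar isotopy.

\begin{itemize}
\item
\emph{Regular isotopy} is generated by Reidemeister moves II and III. A
\emph{curl} is the small loop created by move I. Two curls of opposite
signs on opposite sides of a strand cancel by regular isotopy, so in
Theorem~\ref{thm:tb} adding a negative curl lowers $\ti$ by $1$.

\item
Fronts are perturbed so that no two singularities lie on the same
vertical line. A crossing of a front is negative exactly when its two
strands run in opposite horizontal directions.

\item
$\rot(D)$ is the Whitney rotation number of an oriented diagram: the
total number of counterclockwise turns of its tangent vector. It is
preserved by regular isotopy, crossing changes, and oriented smoothings.
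A circle or a curl contributes $+1$ if it runs counterclockwise and $-1$
if it runs clockwise.

\item
$P$ satisfies $aP(L_+)-a^{-1}P(L_-)=zP(L_0)$. We write
$K=a^{-w}\tilde K$, where the regular isotopy invariant $\tilde K$ gains
a factor $a$ from a positive curl and satisfies
$\tilde K(D)+\tilde K(D^*)=z\bigl(\tilde K(D_0)+\tilde K(D_\infty)\bigr)$.
Both $P$ and $\tilde K$ equal $1$ on a round circle.
\end{itemize}

\section{Proofs}\label{sec:proofs}

We begin with Theorem~\ref{thm:tb}. Theorem~\ref{thm:sl} will follow by
applying the same induction to a different quantity.

Fix a front $F$. For a vertical line $\ell$ missing its singularities,
let $F_\ell$ be the part of $F$ to the right of $\ell$. A \emph{stack}
is a tangle diagram $S$ in the half-plane to the left of $\ell$, with
endpoints $F\cap\ell$, such that
\begin{itemize}
\item
each component of $S$ is an arc or a circle without self-crossings;
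\item
the components are totally ordered, and at every crossing the higher
component passes over the lower.
\end{itemize}
We call the link diagram $D=S\cup F_\ell$ a \emph{hybrid}. The front $F$
is itself a hybrid, with $\ell$ far to the left and $S$ empty.

To \emph{straighten} a stack, keep its order, replace each arc by the
semicircle with the same endpoints, and place the circles side by side
far to the left. (Perturb slightly to avoid triple points.) This is a
regular isotopy, since each component can be moved to its new position
through embedded curves in the half-plane, while staying at its own
height. Two semicircles cross once if their endpoints alternate along
$\ell$, and are disjoint otherwise. As any two arcs with alternating
endpoints must cross, straightening does not increase the number of
crossings.

\begin{proof}[Proof of Theorem~\ref{thm:tb}]
For a hybrid $D=S\cup F_\ell$, put
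\begin{align*}
m(D)&=\#\{\text{circles of }S\}+\#\{\text{right cusps of }F_\ell\},\\
e(D)&=\ti(D)-m(D).
\end{align*}
If $F$ represents $L$, then $e(F)=i(L)+\tb(F)$. It therefore suffices to
show that $e\le0$ for every hybrid.

Suppose not. Choose a counterexample $D$ with the fewest singularities
in $F_\ell$ and, subject to that, the fewest crossings in $S$. By
(\ref{tb:reg}) we may assume that $S$ is straightened. Then $F_\ell$ is
nonempty, for otherwise $D$ would consist of $m(D)$ disjoint circles,
contrary to (\ref{tb:unlink}). In particular $F_\ell$ has a singularity,
since its rightmost point is a cusp.

\medskip
\noindent\emph{Step 1: every reordering of $S$ gives a counterexample.}
Exchange two components that are consecutive in the order. If they are
disjoint, the diagram does not change. Otherwise they are semicircles
that cross once, and the exchange changes that crossing and no other.
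Either smoothing of the crossing turns the two semicircles into two
disjoint embedded arcs, which can take their places in the order. So
$D_0$ and $D_\infty$ are hybrids with fewer crossings, and they have
$e\le0$ by minimality. Since $m$ is the same for $D$, $D^*$, $D_0$ and
$D_\infty$, condition (\ref{tb:skein}) forces $e(D^*)>0$. Thus $D^*$ is
again a straightened minimal counterexample, and by repeating we reach
any order.

\medskip
\noindent\emph{Step 2: the stack absorbs the next singularity.}
Let $v$ be the leftmost singularity of $F_\ell$, and move $\ell$ just
past $v$. We show how to obtain a counterexample at the new line, which
contradicts minimality. If $v$ is a crossing or a right cusp, let
$\alpha$ and $\beta$ be the arcs of $S$ that lead into $v$ from the
left, through two adjacent points of $F\cap\ell$; see
Figure~\ref{fig:sweep}.

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.8,
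  strand/.style={thick},
  over/.style={thick,preaction={draw=white,line width=5pt}}]
\begin{scope}
\draw[strand] (2,3)--(0,3) arc (90:270:1)
  .. controls (1,1) and (1,2) .. (2,2);
\draw[over] (2,0)--(0,0) arc (270:90:1)
  .. controls (1,2) and (1,1) .. (2,1);
\node at (-1.1,0.3) {$\alpha$};
\node at (-1.1,2.7) {$\beta$};
\node at (1,2.05) {$v$};
\end{scope}
\begin{scope}[shift={(5,0)}]
\draw[strand] (0,2) arc (90:270:0.5)
  .. controls (1,1) and (1,2) .. (2,2);
\draw[over] (0,2) .. controls (1,2) and (1,1) .. (2,1);
\node at (-0.9,0.6) {$\alpha=\beta$};
\node at (1,2.05) {$v$};
\end{scope}
\begin{scope}[shift={(10,0)}]
\draw[strand] (2,3)--(0,3) arc (90:270:1);
\draw[over] (2,0)--(0,0) arc (270:90:1);
\draw[strand] (0,2) .. controls (0.6,2) and (0.7,1.5) .. (1.3,1.5);
\draw[strand] (0,1) .. controls (0.6,1) and (0.7,1.5) .. (1.3,1.5);
\node at (-1.1,0.3) {$\alpha$};
\node at (-1.1,2.7) {$\beta$};
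\node at (1.55,1.5) {$v$};
\end{scope}
\foreach \x in {0,5,10}{
  \draw[dashed] (\x,3.4)--(\x,-0.4) node[below] {$\ell$};
  \draw[dotted] (\x+2,3.4)--(\x+2,-0.4);
}
\end{tikzpicture}
\caption{Moving $\ell$ to the dotted position, past a crossing of two
arcs, a crossing of an arc with itself, and a right cusp that joins two
crossing arcs.}
\label{fig:sweep}
\end{figure}

\smallskip
\emph{Left cusp.} The stack gains an arc disjoint from its other
components, and $e$ is unchanged.

\smallskip
\emph{Crossing.} If $\alpha\ne\beta$, first use Step 1 to put the one
that passes over at $v$ above the other. The extended tangle is then a
stack, and moving the line does not change $e$. If $\alpha=\beta$, this
semicircle has adjacent endpoints and so meets no other component, and
$v$ closes it into a curl. The curl is negative, because the strands at
$v$ run in opposite horizontal directions. Deleting it leaves a stack
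and raises $e$.

\smallskip
\emph{Right cusp.} If $\alpha=\beta$, this arc becomes a circle of the
stack, and $m$ and $e$ are unchanged. If $\alpha\ne\beta$, first use
Step 1 to make them the top two components. They merge into one arc
$\gamma$ lying over all other components, and $m$ drops by $1$. If
$\alpha$ and $\beta$ were disjoint, we have a stack. Otherwise $\gamma$
has exactly one self-crossing, which cuts off a simple loop through $v$.
The two remaining pieces of $\gamma$ reach the new line without meeting
the loop again, so they lie outside it. We can therefore shrink the loop
to a curl by a regular isotopy above the other components. Deleting the
curl leaves a stack and lowers $\ti$ by at most $1$, which is offset by
the drop in $m$.

\smallskip
In each case $e$ stays positive, and we have the required contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sl}]
Now let $F$ be an oriented front of $L$, and consider hybrids oriented
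so as to agree with $F$ on $F_\ell$. Put
\begin{align*}
m_\downarrow(D)&=\#\{\text{clockwise circles of }S\}
 +\#\{\text{downward right cusps of }F_\ell\},\\
e(D)&=i(D)+w(D)-\rot(D)-2m_\downarrow(D).
\end{align*}
Suppose that $F$ has $p$ downward left cusps and $q$ downward right
cusps. The tangent of the rounded front points straight down only at
these cusps, turning counterclockwise at the former and clockwise at the
latter. Hence $\rot(F)=p-q$, and
\[
e(F)=i(L)+w(F)-(p-q)-2q=i(L)+\slk(F).
\]
So once more it suffices to prove $e\le0$ for all hybrids. Choose a
minimal counterexample as before. Straightening preserves $e$. For $n$
disjoint circles we have $\rot+2m_\downarrow=n$, so (\ref{sl:unlink})
shows that $F_\ell$ is nonempty.

At a crossing of two semicircles, the hybrids $D_+,D_-,D_0$ have the
same $\rot$ and $m_\downarrow$, and $w(D_\pm)=w(D_0)\pm1$. Condition
(\ref{sl:skein}) thus reads
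$e(D_\pm)\le\max\bigl(e(D_\mp),e(D_0)\bigr)$, and Step 1 holds, using
only the oriented smoothing.

In Step 2 we make the same moves, and check that absorbing $v$ does not
lower $e$. Deleting a curl of sign $\epsilon=\pm1$ and rotation
$\rho=\pm1$ adds $\rho-\epsilon$ to $i+w-\rot$. A left cusp, or a
crossing with $\alpha\ne\beta$, changes nothing. A crossing with
$\alpha=\beta$ adds $\rho+1\ge0$ to $e$. If $v$ is a right cusp, then
the circle or loop formed, if any, is a simple closed curve whose
rightmost point is $v$, so it is clockwise exactly when $v$ is downward.
For $\alpha=\beta$ it follows that $m_\downarrow$ and $e$ are unchanged.
For $\alpha\ne\beta$ and $v$ upward, $m_\downarrow$ is unchanged and any
deleted curl has $\rho-\epsilon=1-\epsilon\ge0$. For $\alpha\ne\beta$
and $v$ downward, $m_\downarrow$ drops by $1$, which adds $2$ to $e$,
while any deleted curl has $\rho-\epsilon\ge-2$. This gives the same
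contradiction.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:P} and~\ref{cor:K}]
As in \cite{Ng}, take $i=\maxdeg_aP+1$ and $\ti=\maxdeg_a\tilde K+1$. On
$n$ disjoint circles the two polynomials are
$\bigl((a-a^{-1})/z\bigr)^{n-1}$ and $\bigl((a+a^{-1})/z-1\bigr)^{n-1}$,
both of degree $n-1$ in $a$. The other hypotheses follow from the
defining relations, since the degree of a sum is at most the largest
degree of a summand.
\end{proof}

The bounds from HOMFLY-PT homology and Khovanov homology are deduced
from Theorems~\ref{thm:sl} and~\ref{thm:tb} in \cite{Ng} by means of the
skein exact triangles, and those deductions need no change.

\section{A skein tree}\label{sec:tree}

Read forward, the proof of Theorem~\ref{thm:tb} builds a tree that
branches whenever two crossing arcs exchange levels. As an illustration,
let $F$ be the usual front of the right-handed trefoil. Number its four
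strands from top to bottom. It has left cusps joining strands $1,2$ and
$3,4$, then three crossings of strands $2,3$, then right cusps joining
$1,2$ and $3,4$.

Between the crossings we meet three stacks: the crossingless stacks
$A=(12)(34)$ and $N=(14)(23)$, and the stack $X$ in which the arc $(13)$
lies over the arc $(24)$. Passing a crossing has the effect
\[
A\longrightarrow X,\qquad
N\longrightarrow N[1],\qquad
X\longrightarrow A,\ X,\ N[1],
\]
where $[k]$ records the deletion of $k$ negative curls. Only $X$
branches, because its order disagrees with the coming crossing. The
reordered stack absorbs the crossing and straightens to $A$, while the
two smoothings are $A$ and $N$, to which the first two rules apply.

The left cusps produce $A$, and after three crossings there are five
branches: $X$, $A$, $X$, $N[1]$, $N[2]$. The right cusps close $A$ into
two circles, $N$ into one circle, and $X$ into one circle with a
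positive curl. Writing $u_n$ for the value of $\ti$ on $n$ disjoint
circles, we find
\[
\ti(F)\le\max(u_2,\ u_1+1,\ u_1-1,\ u_1-2)\le2=c(F),
\]
which is the inequality of Theorem~\ref{thm:tb} for this front.

\begin{thebibliography}{99}

\bibitem{Ben}
D.~Bennequin, Entrelacements et \'equations de Pfaff,
\textit{Ast\'erisque} \textbf{107--108} (1983), 87--161.

\bibitem{Cor}
C.~R.~Cornwell, Bennequin type inequalities in lens spaces,
\texttt{arXiv:1002.1546}.

\bibitem{Fer}
E.~Ferrand, On Legendrian knots and polynomial invariants,
\textit{Proc.\ Amer.\ Math.\ Soc.} \textbf{130} (2002), 1169--1176;
\texttt{math/0002250}.

\bibitem{FW}
J.~Franks and R.~F.~Williams, Braids and the Jones polynomial,
\textit{Trans.\ Amer.\ Math.\ Soc.} \textbf{303} (1987), 97--108.

\bibitem{FT}
D.~Fuchs and S.~Tabachnikov, Invariants of Legendrian and transverse
knots in the standard contact space, \textit{Topology} \textbf{36}
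(1997), 1025--1053.

\bibitem{Hai}
F.~Haiden, Legendrian skein algebras and Hall algebras,
\texttt{arXiv:1908.10358}.

\bibitem{Mor}
H.~R.~Morton, Seifert circles and knot polynomials,
\textit{Math.\ Proc.\ Cambridge Philos.\ Soc.} \textbf{99} (1986),
107--109.

\bibitem{MB}
H.~R.~Morton and E.~Beltrami, Arc index and the Kauffman polynomial,
\textit{Math.\ Proc.\ Cambridge Philos.\ Soc.} \textbf{123} (1998),
41--48.

\bibitem{Ng}
L.~Ng, A skein approach to Bennequin type inequalities,
\texttt{arXiv:0709.2141}.

\bibitem{Rud}
L.~Rudolph, A congruence between link polynomials,
\textit{Math.\ Proc.\ Cambridge Philos.\ Soc.} \textbf{107} (1990),
319--327.

\bibitem{Ru}
D.~Rutherford, Thurston--Bennequin number, Kauffman polynomial, and
ruling invariants of a Legendrian link: the Fuchs conjecture and beyond,
\textit{Int.\ Math.\ Res.\ Not.} \textbf{2006}, Art.\ ID 78591;
\texttt{math/0511097}.

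\bibitem{Tab}
S.~Tabachnikov, Estimates for the Bennequin number of Legendrian links
from state models for knot polynomials, \textit{Math.\ Res.\ Lett.}
\textbf{4} (1997), 143--156.

\end{thebibliography}

\end{document}
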